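# Logarithmic thresholds for decomposable and minimal asymptotic bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen proved that three properties of an asymptotic basis of order 2 are independent: having a divergent representation function, being a disjoint union of two bases, and containing a minimal basis. We prove that the last two remain independent at every prescribed growth rate up to $(1-o(1))\log_2 n$, which is the optimal order. We also show that the Erdős–Nathanson constant $1/\log(4/3)$ is not the threshold for either property. Finally, we show that the threshold for partitioning a basis into $t$ bases is $(\frac12+o(1))t^2\log n$ as $t\to\infty$.

## 1. Introduction

For $A\subseteq\mathbb N=\{1,2,\dots\}$, let $r_A(n)$ count the representations $n=a+a'$ with $a\le a'$ in $A$. We call $A$ a *basis* if $r_A(n)>0$ for all large $n$. A basis is *minimal* if no proper subset is a basis. Put
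$$\lambda(A)=\liminf_{n\to\infty}\frac{r_A(n)}{\log n},$$
and consider three properties:

- **(P1)** $r_A(n)\to\infty$.
- **(P2)** $A$ is a disjoint union of two bases.
- **(P3)** $A$ contains a minimal basis.

Let $c_t$ be the supremum of $\lambda(A)$ over bases that are not a disjoint union of $t$ bases. Let $c_{\min}$ be the supremum over bases failing (P3).

### Previous results

Erdős and Nathanson proved that $\lambda(A)>1/\log(4/3)=3.476\ldots$ implies (P3) [EN79] and (P2) [EN88]. Their random colouring argument gives
$$c_t\le \frac1{\log(t^2/(t^2-1))}\sim t^2.$$
Nathanson's survey [N] remarks, for both theorems, that the role of the constant $1/\log(4/3)$ is not understood.

D. Larsen and M. Larsen [LL] constructed a basis failing (P3) with $\lambda(A)\ge 15/(512\log 2)=0.042\ldots$. D. Larsen [L] then proved that all eight combinations of (P1), (P2), (P3) occur. His theorem gives no growth rate, and I know of no earlier positive lower bound for $c_2$.

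### New results

**Theorem 1.** *Let $f:\mathbb N\to\mathbb N$ satisfy*
$$2\le f(n)\le \log_2 n-3\sqrt{\log_2 n}$$
*for all large $n$. For each of the four assignments of truth values to* (P2) *and* (P3), *there is a basis $A$ realizing it such that $r_A(n)\ge f(n)$ for all large $n$, with equality infinitely often.*

Taking $f=2$ and any admissible $f\to\infty$ recovers the main theorem of [L]. Taking $f$ as large as allowed realizes all four combinations with $\lambda(A)=1/\log 2$.

**Theorem 2.** *If $\lambda(A)>\dfrac{3}{2\log(8/5)}=3.191\ldots$, then $A$ satisfies* (P2) *and* (P3).

**Theorem 3.** *For every $t\ge9$,*
$$\frac{t^2}2-2t\le c_t\le\frac{t^2}2\cdot\frac{\sqrt t+1}{\sqrt t-1}.$$
*In particular, $c_t\sim t^2/2$.*

| | Previous bounds | This paper |
|---|---|---|
| $c_2$ | $[0,\ 3.477]$ | $[1.442,\ 3.192]$ |
| $c_{\min}$ | $[0.042,\ 3.477]$ | $[1.442,\ 3.192]$ |
| $c_t$, $t\to\infty$ | at most $(1+o(1))t^2$ | $(\frac12+o(1))t^2$ |

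The exact values of $c_2$ and $c_{\min}$ remain open.

### Tools

Besides Chernoff's bounds, we use three standard results.

**Local lemma** [EL, AS]. Suppose each event $B$ of a countable family depends on a finite set $v(B)$ of independent finite-valued variables. Let $0<\eta\le1$. If every variable $x$ satisfies
$$\sum_{B:\,x\in v(B)}\mathbb P(B)e^{\eta|v(B)|}\le\eta/2,$$
then some outcome avoids all the events. This follows from the asymmetric local lemma with weights $\mathbb P(B)e^{\eta|v(B)|}$, the bound $1-y\ge e^{-2y}$ on $[0,\frac12]$, and compactness.

**Janson's inequality** [AS]. Let a graph have $m$ edges and maximum degree at most $K$. Keep its vertices independently with probability $p$. The probability that no edge is kept is at most $\exp(-mp^2(1-(K-1)p))$.

**Freedman's inequality** [F]. Suppose a martingale has increments bounded by $\beta$ in absolute value and total conditional variance at most $v$. The probability that it ever moves by $x$ or more from its initial value is at most $2\exp(-x^2/(2v+2\beta x/3))$.

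## 2. Proof of Theorem 1

As in [EN89, LL, L], we control subbases through special integers whose representations we prescribe. A congruence construction lets us do this for $N^{1-o(1)}$ integers up to $N$ at once.

### 2.1 The construction

Put
$$\ell_0=4,\qquad \ell_k=\ell_{k-1}^2,\qquad N_k=2^{\ell_k},\qquad q_k=32N_{k-1}.$$
Then $q_k\mid N_k$. *Stage $k$* is the interval $(N_{k-1},N_k]$, and its *tests* are the multiples of $q_k$ in it.

A residue modulo $q_k$ is *available* if it equals $\pm x$ with $N_{k-1}+1<x<q_k/2$. For each such pair $\{x,-x\}$, toss a fair coin to select one of the two residues. Let $H$ be the set of integers whose residue, in their own stage, is selected. Colour the elements of $H$ red or blue, independently and uniformly.

**Lemma 4.** *Almost surely the following holds for all large $k$. Every non-test $n$ in stage $k$ has, for each colour, at least $\ell_{k+1}^3$ representations by two distinct elements of $H$ of that colour, both exceeding $N_{k-2}$.*

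*Proof.* Let $12N_{j-1}\le n<12N_j$ and $y=N_{j-1}$. The $4y$ integers $x\in(6y,10y]$ lie in stage $j$ and have available residues. The integers $n-x$ lie in stages $j$ and $j+1$. At most $2y+4$ of them are unavailable in stage $j$, and at most one is unavailable in stage $j+1$.

The same coin governs $x$ and $n-x$ only if $n-x$ lies in stage $j$ and $q_j$ divides $n$ or $n-2x$. If $q_j\mid n$, then $n\ge N_j+q_j$ because $n$ is not a test, so $n-x$ is not in stage $j$. Also $q_j\mid n-2x$ for at most one $x$.

Thus at least $y$ of the pairs $\{x,n-x\}$ are governed by two distinct coins. Each coin occurs in at most three pairs, so we can choose at least $y/5$ pairs whose coins are all distinct. Each of them lies in $H$ and has a given colour with probability $1/16$, independently. Fewer than $y/160$ do so with probability at most $e^{-y/640}$.

Since $\sum_jN_je^{-N_{j-1}/640}<\infty$, the Borel–Cantelli lemma applies. Finally, $j\ge k-1$, and $N_{k-2}/160\ge\ell_{k+1}^3$ for large $k$. ∎

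Fix such a coloured set $H$. For large $k$, the lemma shows that
$$P_k=H\cap(N_{k-3},N_{k-1}]$$
has at least $\ell_k^3$ elements of each colour.

We enlarge $H$ to a set $A$ stage by stage, starting from a large stage. For each test $z$ in stage $k$, choose a set $S_z\subseteq A\cap[1,N_{k-1}]$ and add the elements $z-u$, $u\in S_z$. These lie in stage $k$, lie outside $H$, and are distinct for distinct pairs $(z,u)$. Give $z-u$ the colour of $u$.

**Lemma 5.** *The representations in $A$ of such a test $z$ are exactly $u+(z-u)$ with $u\in S_z$.*

*Proof.* Work modulo $q_k$. Elements of earlier stages have residues in $[1,N_{k-1}]$. Elements added in stage $k$ have residues in $[-N_{k-1},-1]$. All other elements of $A\cap[1,N_k]$ have selected residues.

The negative of a selected residue is of none of these three kinds. So every representation has the form $z=x+(z'-u)$, with $x\le N_{k-1}$ and $u\in S_{z'}$. Then $x\equiv u$, whence $x=u$ and $z'=z$. ∎

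### 2.2 Choosing the sets $S_z$

In stage $k$ put $r=\ell_k-3\ell_{k-1}$. We define three families of $r$-sets.

**The family $\mathcal I_k$.** This consists of at most $4r^22^r$ sets of red elements of $P_k$, such that every 2-colouring of $P_k$ makes some member monochromatic.

Its existence is Erdős's argument [E]. Fix $2r^2$ red elements. Under any given 2-colouring of them, a random $r$-subset is monochromatic with probability at least $2^{-r-1}$. So $4r^22^r$ independent random subsets fail with probability at most $2^{2r^2}e^{-2r^2}<1$.

**The family $\mathcal T_k$.** For each non-test $n$ in stage $k-1$, fix $r$ of the pairs supplied by Lemma 4, including a red pair and a blue pair. Put into $\mathcal T_k$ all $2^r$ sets consisting of one element from each pair. (Transversals are used in this way in [LL].) Every member lies in $P_k$ and contains both colours.

**The family $\mathcal M_k$.** For each red $b\in A\cap[1,N_{k-1}]$, take one set consisting of $b$ and $r-1$ blue elements of $P_k$. (This device comes from [L].)

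Use $\mathcal I_k$ exactly when (P2) is to fail. Use $\mathcal T_k$ if (P3) is to fail, and $\mathcal M_k$ if it is to hold. For large $k$, the number of sets used is at most
$$(4r^2+N_{k-1})2^r\le2^{\ell_k-2\ell_{k-1}+1}<N_k/q_k-1.$$
So we can assign them, as sets $S_z$, to distinct tests $z\ne N_k$. Give $z=N_k$ an $f(N_k)$-subset of $P_k$ containing both colours. Give every remaining test an $r$-subset of $P_k$ containing both colours.

**Growth.** For large $n$ in stage $k$ we have $f(n)\le\ell_k-3\sqrt{\ell_k}=r$. Lemmas 4 and 5 give $r_A(n)\ge f(n)$, with equality at $n=N_k$.

**Property (P2).** If $\mathcal I_k$ is not used, every $S_z$ contains both colours. By Lemmas 4 and 5, both colour classes are then bases.

If $\mathcal I_k$ is used, take any partition of $A$ into two parts. In every large stage, some $S_z$ lies within one part, and then the other part does not represent $z$. So one of the parts is not a basis.

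**Property (P3), when $\mathcal M_k$ is used.** Every $S_z$ contains a red element, so the red elements of $A$ form a basis. For each red $b$, infinitely many tests have $b+(z-b)$ as their only red representation. Hence this basis is minimal.

**Property (P3), when $\mathcal T_k$ is used.** Let $D\subseteq A$ be a basis. For every large non-test $n$, the set $D$ contains one of the pairs fixed for $n$. Otherwise some transversal $S_z$ would miss $D$, and the test $z>n$ would not lie in $D+D$.

The summands in these pairs tend to infinity with $n$. All summands of a test $z$ also tend to infinity with $z$, because $S_z\subseteq P_k$ in this case. Thus $D$ remains a basis after deleting any finite set, and is not minimal.

This proves Theorem 1. ∎

## 3. The upper bounds

We exploit the fact that a pair of integers has only one sum. This lets us repair a random colouring through elements of small degree. The idea is related to the treatment of simple hypergraphs in [EL] and to Beck's recolouring method [B].

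We handle two sets of parameters together.

- **Case I:** $t=2$, $K=2$, $\psi=5/8$, $\omega=\sqrt{31/64}$.
- **Case II:** $t\ge9$, $K=\lceil\sqrt t\,\rceil$, $\psi=\exp\big(-Kt^{-2}(1-(K-1)/t)\big)$, $\omega=1-1/(4t)$.

Put $c^*=(K+1)/(2\log(1/\psi))$. In Case I this is the constant of Theorem 2. In Case II it lies between $t^2/2$ and the upper bound of Theorem 3. In both cases, every $c>c^*$ satisfies
$$c\log(1/\psi)>\frac{K+1}2,\qquad c\log(1/\omega)>1.\tag{1}$$

**Proposition 6.** *For $c>c^*$ there is $T_0=T_0(t,c)$ with the following property. Let $T\ge T_0$ be a power of $2$. Suppose every $m\ge T$ has at least $c\log m$ representations in $A$ with distinct summands. Let $n\ge0$ be an integer, with $n=0$ in Case II. Then $A$ has a $t$-colouring such that:*

1. *every $m\ge T$ other than $n$ has a representation within each colour class;*
2. *distinct elements with sum $n$ have different colours.*

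Taking $n=0$ gives (P2) in Theorem 2 and the upper bound in Theorem 3.

*Proof.* **Step 1: owners.** For each power of two $N\ge T$, put $r=\lfloor c\log N\rfloor$ and $d=\lfloor\delta r\rfloor$. Here $\delta>0$ is a small constant depending on $t$ and $c$.

For $m\in[N,2N)\setminus\{n\}$, fix a set $M_m$ of $r$ pairs of distinct elements of $A$ with sum $m$. This is a matching; let $V_m$ be its vertex set. At scale $N$ these matchings are edge-disjoint, and they form a simple graph with at most $Nr$ edges.

The *owner* of an edge is its endpoint of smaller degree in this graph, with ties broken arbitrarily. A vertex owning $j$ edges has $j$ neighbours of degree at least $j$. Hence each vertex owns at most $\sqrt{2Nr}$ edges at scale $N$.

**Step 2: a random colouring.** Partition $A$ into *cells*: the pairs of distinct elements with sum $n$, and singletons. Colour the cells independently. A singleton receives a uniform colour, and a pair receives one of its two non-constant colourings uniformly. Independently, declare each cell, together with its elements, *free* or *frozen* with probability $1/2$ each.

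We need the following comparison.

> $(*)$ Let $\mathcal F$ be a finite family of one- and two-element subsets of $A$, none of which is a two-element cell. The probability that no member of $\mathcal F$ is entirely of colour $i$ is at most its value when all elements are coloured independently.

To see this, fix the colours outside a cell $\{x,x'\}$. The indicator of the event factors as $g(\xi)h(\xi')$, where $\xi,\xi'$ indicate colour $i$ at $x,x'$, and $g,h$ are non-increasing. Now
$$\tfrac12\big(g(0)h(1)+g(1)h(0)\big)\le\tfrac14\big(g(0)+g(1)\big)\big(h(0)+h(1)\big).$$
Applying this to one cell at a time proves $(*)$.

An edge is *open* if its owner is free and its other endpoint is frozen. An edge is *$i$-good* if both ends have colour $i$, or if it is open and its non-owner has colour $i$. Call $(m,i)$ *weak* if at most $d$ edges of $M_m$ have both ends of colour $i$.

We claim that, if $T_0$ is large, then with positive probability the following hold at every scale.

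- **(a)** For each $i$, every $M_m$ has more than $2d$ edges that are $i$-good.
- **(b)** For each $i$, every vertex is an owner in at most $(2Kr)^2$ matchings $M_m$ of that scale with $(m,i)$ weak.

*Estimate for (a).* We show that $j$ specified edges of $M_m$ all fail to be $i$-good with probability at most $\omega^j$. In Case II this follows from independence.

In Case I, condition on which cells are free. By $(*)$, the probability is at most $\prod_e f_e$, where $f_e=1/2$ if $e$ is open and $f_e=3/4$ otherwise. Each edge is open with probability $1/4$, so $\mathbb Ef_e^2=31/64$.

The edges of $M_m$ and the two-element cells together form paths, because the composition of $x\mapsto m-x$ and $x\mapsto n-x$ is a nonzero translation. So $M_m$ splits into two classes, in each of which no two edges meet the same cell. Cauchy–Schwarz now gives $\mathbb E\prod_e f_e\le(31/64)^{j/2}$.

Thus (a) fails at scale $N$ with probability at most
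$$tN\binom r{2d}\omega^{r-2d}.\tag{2}$$

*Estimate for (b).* Call $(m_1,\dots,m_K)$ *separated* if, for each $j$, no edge of $M_{m_j}$ lies inside $V_{m_1}\cup\dots\cup V_{m_{j-1}}$. A set of at most $2Kr$ vertices contains edges of at most $(2Kr)^2$ matchings. So if (b) fails, a greedy choice gives a separated tuple with a common owner and with every $(m_j,i)$ weak. By Step 1, at most $Nr(2Nr)^{(K-1)/2}$ tuples have a common owner.

Fix a separated tuple and $r-d$ edges from each of its matchings. We claim that the probability that none of these edges has both ends of colour $i$ is at most $\psi^{r-d}$. In Case II this is Janson's inequality.

In Case I, $(*)$ lets us assume independent colours. Each component of the chosen graph is either an isolated edge of the second matching, or an edge of the first matching with $j\in\{0,1,2\}$ pendant edges attached at distinct ends. The former contributes $3/4\le5/6$. The latter contributes $3/4$, $5/8$ or $1/2$ respectively, which is at most $(3/4)(5/6)^j$. The product is at most $(3/4)^{r-d}(5/6)^{r-d}=\psi^{r-d}$.

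Thus (b) fails at scale $N$ with probability at most
$$tNr(2Nr)^{(K-1)/2}\binom rd^K\psi^{r-d}.\tag{3}$$

By (1), for small $\delta$ both (2) and (3) are $O(N^{-\varepsilon})$ for some $\varepsilon>0$, uniformly in $A$ and $n$. Summing over the scales proves the claim. Fix an outcome satisfying (a) and (b).

**Step 3: repair.** Select each free cell independently with probability $\rho$, and give each selected cell a fresh random colouring as in Step 2. We define two kinds of bad events.

Let $B_m$ be the event that more than $d/2$ cells meeting $V_m$ are selected. It depends on at most $2r$ cells and has probability at most $4^r\rho^{d/2}$. Choose $\rho=\rho(t,c)>0$ so small that $\mathbb P(B_m)e^{2r}\le N^{-2}$ for large $N$. If $B_m$ does not occur, at most $d$ elements of $V_m$ change colour. Then $m$ keeps a representation in each colour $i$ for which $(m,i)$ is not weak.

If $(m,i)$ is weak, (a) gives more than $d$ open edges of $M_m$ whose frozen end has colour $i$. Let $B_{m,i}$ be the event that none of their owners is selected and given colour $i$. This event depends only on the cells of those owners. There are between $d/2$ and $r$ such cells, so
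$$\mathbb P(B_{m,i})\le(1-\rho/t)^{d/2}\le e^{-2\eta r},\qquad\text{where }\eta=\frac{\rho\delta}{8t}.$$
If $B_{m,i}$ does not occur, $m$ has a representation in colour $i$.

By (b), the sum in the local lemma at any one cell is at most
$$\sum_{N=2^j\ge T}\Big(N^{-1}+2t(2Kr)^2e^{-\eta r}\Big).$$
This is below $\eta/2$ when $T_0$ is large. So all bad events can be avoided. ∎

### Proof of (P3) in Theorem 2

We follow the successive deletion strategy of [EN79]. Fix $c^*<c<c'<\lambda(A)$, and fix $n_0$ such that $A$ represents every integer $m\ge n_0$. Call $B\subseteq A$ *admissible* if $A\setminus B$ is finite and $B$ represents every $m\ge n_0$.

**Claim.** *Given an admissible $B$, an element $a\in B$ and a number $T$, there are $n>T$ and an admissible $B'\subseteq B$ such that $B'$ agrees with $B$ on $[1,T]$, and $a+(n-a)$ is the only representation of $n$ in $B'$.*

Enlarge $T$ to a power of two, at least $\max(a,T_0)$, such that every $m\ge T$ has at least $c'\log m$ representations in $B$ with distinct summands. Choose $b\in B$ so large that $n=a+b$ satisfies
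$$n>2T,\qquad (c'-c)\log(n/2)\ge T+1.$$
Let $B^\circ=B\setminus(\{n/2\}\cup[n-T,n-1])$. Only integers $m>n/2$ lose representations, and each loses at most $T+1$. So Proposition 6 applies to $B^\circ$ and $n$. Let $R$ be one of the resulting colour classes, and put
$$B'=R\cup(B\cap[1,T])\cup\{b\}\cup(B\cap[n,\infty)).$$

Integers below $T$ keep their representations. Those from $T$ onward, except $n$, are represented in $R$. Also $n=a+b$. Hence $B'$ is admissible.

Suppose $n=x+y$ in $B'$ with $x\le y$. If $x\le T$, then $y\in[n-T,n-1]$, so $y=b$. If $x>T$, then $x$ and $y$ are distinct elements of $R$, contrary to Proposition 6. This proves the claim.

Now take a sequence $a_1,a_2,\dots$ in which every positive integer occurs infinitely often. Start from $A$. At step $j$, if $a_j$ is still present, apply the claim to $a_j$, with $T$ larger than $j$ and all earlier values of $n$.

The sets stabilize on every finite interval, so their intersection $D$ represents every $m\ge n_0$. Each $a\in D$ occurs in the unique representation of infinitely many integers. Thus $D$ is a minimal basis. ∎

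## 4. The lower bound in Theorem 3

We build a finite obstruction from random subsets of a cyclic group and insert it into the construction of Section 2.

In this section $r\to\infty$ is real, and $L$ is an integer with $\log L\sim r^{2/3}$. Put
$$G=\mathbb Z/L\mathbb Z,\qquad\gamma=\sqrt{r/L},\qquad s=\gamma L.$$
Thus $\gamma s=r=L^{o(1)}$ and $L=e^{o(r)}$. A *block* is a random subset of $G$ containing each element independently with probability $\gamma$.

### 4.1 Subsets of independent blocks

Random sets of sizes $a$ and $a'$ miss a given sum with probability about $e^{-aa'/L}$. The next lemma gives a comparable lower bound for subsets of two independent blocks, however they are chosen, provided the two choices are made separately.

**Lemma 7.** *Fix $\alpha>0$. Let $I\subseteq G$ with $|I|\ge L/2$, and let $0\le a,a'\le2s$. Let $X$ be a block, and let $\Omega$ be an event determined by $X$ with $\mathbb P(\Omega)\ge\alpha$. On $\Omega$, let $D=D(X)\subseteq X$ satisfy $|D|\le a$. Let $D'$ be a random subset of $G$, independent of $X$, with $|D'|\le a'$ and*
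$$\mathbb P(D'=B)\le\gamma^{|B|}/\alpha\qquad\text{for all }B\subseteq G.$$
*Then, uniformly in these data,*
$$\mathbb P(\Omega\text{ and }I\not\subseteq D+D')\ge\exp\big(-aa'/|I|-o(r)\big).$$

*Proof.* Let $\sigma$ be uniform on $I$ and independent of $X$ and $D'$. Write $\langle F\rangle=\mathbb E_{X,\sigma}[1_\Omega F]$. For a typical value of $D'$, we shall reweight $(X,\sigma)$ so that $\sigma\notin D+D'$, and then apply Jensen's inequality. Put $\theta=L^{-9/20}$ and $\varepsilon=L^{-1/10}$.

**Step 1: exposing $D'$.** Order $G$ as $1,\dots,L$. Put
$$\xi_g=1_{g\in D'},\qquad h_g=\mathbb E(\xi_g\mid\xi_1,\dots,\xi_{g-1}).$$
Call $g$ *low* if $h_g\le\theta$ and *high* otherwise. Let $T$ be the set of high elements of $D'$.

The likelihood ratio of $D'$ with respect to a block is at most $\alpha^{-1}(1-\gamma)^{-L}\le e^{2s}$. The chain rule for relative entropy gives
$$\mathbb E\sum_g\Big(h_g\log\frac{h_g}\gamma+(1-h_g)\log\frac{1-h_g}{1-\gamma}\Big)\le2s.$$
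Every summand is nonnegative. For high $g$, the summand is at least $h_g(\log(\theta/\gamma)-1)\ge h_g(\log L)/25$. Hence $\mathbb E|T|\le50s/\log L$.

Also, $\sum_g(\xi_g-h_g)$ has mean zero and variance at most $2s$. By the inequalities of Markov and Chebyshev, with probability at least $3/4-o(1)$,
$$|T|\le\frac{200s}{\log L},\qquad\sum_gh_g\le a'+s^{2/3}\le 3s.\tag{4}$$

**Step 2: weights.** Put $w_g=(1-\xi_g)/(1-h_g)$ for low $g$, and $w_g=1$ for high $g$. Given the past, $w_g$ has mean $1$ and variance at most $2\theta$. Moreover $0\le w_g\le1+2\theta$.

For disjoint $S,S'\subseteq G$, write $j=|S|+|S'|$ and define
$$F_g(S,S')=\Big\langle 1_{S\subseteq\sigma-X}\,1_{S'\subseteq\sigma-D}\prod_{\substack{u\le g,\ u\in\sigma-D\\u\notin S\cup S'}}w_u\Big\rangle .$$
Since $\sigma-X$ is a block, $F_0(S,S')\le\gamma^j$. We claim that with probability $1-o(1)$ over $D'$,
$$|F_g(S,S')-F_0(S,S')|\le\varepsilon(2\gamma)^j\qquad\text{for all }g,S,S'.\tag{5}$$

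For $j\ge L^{1/10}$ this always holds, because
$$0\le F_g(S,S')\le\gamma^j(1+2\gamma\theta)^L\le\gamma^j\exp(L^{1/20+o(1)}).$$

For smaller $j$, note that $F_g(S,S')$ is a martingale in $g$. Its increment at $g$ is zero if $g\in S\cup S'$, and otherwise equals
$$(w_g-1)\,F_{g-1}(S,S'\cup\{g\}).$$
Stop all these martingales at the first $g$ for which (5) fails. Up to and including that step, the second factor is at most $(2\gamma)^{j+1}$.

After division by $(2\gamma)^j$, a stopped martingale therefore has increments at most $2\gamma$ and total conditional variance at most $8\gamma^2\theta L=8r\theta$. By Freedman's inequality, it moves by $\varepsilon$ with probability at most $\exp(-L^{1/4-o(1)})$. There are at most $\exp(L^{1/10+o(1)})$ pairs $(S,S')$ with $j<L^{1/10}$, so (5) follows.

Fix from now on a value of $D'$ satisfying (4) and (5). Such values have total probability at least $1/2$. Define
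$$\chi(\sigma)=1_{(\sigma-X)\cap T=\emptyset},\qquad W=\prod_{g\in\sigma-D}w_g,\qquad\Lambda=\sum_{\substack{g\in\sigma-D\\g\text{ low}}}h_g,$$
and put $\tau=(1-\gamma)^{|T|}$. By (4), $\gamma|T|=O(r/\log L)=o(\log L)$. So $\tau^{-1}$ and $(1+2\gamma)^{|T|}$ are both $L^{o(1)}$. Below, $\mathcal E$ denotes any quantity of absolute value at most $L^{-1/10+o(1)}$.

**Step 3: unweighted estimates.** We show that
$$\langle\chi\rangle=\tau\mathbb P(\Omega)+\mathcal E,\qquad\langle\chi\Lambda\rangle\le\tau\mathbb P(\Omega)\frac a{|I|}\sum_gh_g+\mathcal E.\tag{6}$$

For $x\in G$ put $\phi(x)=1_I(x)(\chi(x)-\tau)$, and let $C(u)=\sum_x\phi(x)\phi(x+u)$. Norms are taken with respect to counting measure.

Expand $\mathbb E_X\prod_{i=1}^4(\chi(x_i)-\tau)$ into sixteen terms, whose signs sum to zero. Each term is, up to sign, a power of $1-\gamma$, and this power differs from $\tau^4$ by at most
$$\gamma\sum_{i<i'}|(x_i-T)\cap(x_{i'}-T)|.$$
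Sum over the quadruples $(x,x+u,x',x'+u)$. Each of the six differences is uniformly distributed on $G$, so
$$\mathbb E\|C\|_2^2=O(\gamma L^2|T|^2)\le L^{5/2+o(1)}.$$
Hence $\mathbb E\big(\sum_x\phi(x)\big)^2=\mathbb E\sum_uC(u)\le L^{7/4+o(1)}$. This gives the first part of (6).

Let $\nu(u)$ count the ordered pairs in $X$ with difference $u$. Counting additive quadruples gives
$$\mathbb E\|\nu\|_2^2=O(L^3\gamma^4+L^2\gamma^2+L\gamma)=L^{1+o(1)}.$$
Put $\Psi(g)=\sum_{x\in D}\phi(g+x)$ on $\Omega$, and $\Psi=0$ otherwise. Since $D\subseteq X$, Cauchy–Schwarz gives
$$\mathbb E\|\Psi\|_2^2\le\mathbb E\sum_u\nu(u)|C(u)|\le L^{7/4+o(1)}.$$
Now
$$\langle\chi\Lambda\rangle=\frac1{|I|}\,\mathbb E\Big[1_\Omega\sum_{g\text{ low}}h_g\Big(\tau\,|(g+D)\cap I|+\Psi(g)\Big)\Big].$$
We have $\sum_{g\text{ low}}h_g^2\le3s\theta=L^{1/20+o(1)}$. So the contribution of $\Psi$ is at most $L^{-1+1/40+7/8+o(1)}=L^{-1/10+o(1)}$. This proves (6).

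**Step 4: change of measure.** Write $\chi=\sum_{S\subseteq T}(-1)^{|S|}1_{S\subseteq\sigma-X}$. Since $w_g=1$ on $T$, (5) gives
$$\langle\chi W\rangle=\sum_{S\subseteq T}(-1)^{|S|}F_L(S,\emptyset)=\langle\chi\rangle+\mathcal E.$$
Similarly, for low $g$,
$$\langle\chi W1_{g\in\sigma-D}\rangle=w_g\sum_{S\subseteq T}(-1)^{|S|}F_L(S,\{g\})\le(1+2\theta)\Big(\langle\chi1_{g\in\sigma-D}\rangle+2\gamma\varepsilon(1+2\gamma)^{|T|}\Big).$$
Multiplying by $h_g$ and summing gives $\langle\chi W\Lambda\rangle\le(1+2\theta)\langle\chi\Lambda\rangle+\mathcal E$.

Let $Q$ be the probability measure on $(X,\sigma)$ with density $1_\Omega\chi W/\langle\chi W\rangle$. By these estimates, (4) and (6),
$$\langle\chi W\rangle\ge L^{-o(1)},\qquad\mathbb E_Q\Lambda\le aa'/|I|+o(r).$$
On the support of $Q$, the set $\sigma-D$ avoids the high elements of $D'$ because $\chi=1$, and it avoids the low ones because $W>0$. There we also have $\log W\le(1+2\theta)\Lambda$. By Jensen's inequality,
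$$\langle1_{\sigma\notin D+D'}\rangle\ge\langle\chi W\rangle\,\mathbb E_QW^{-1}\ge\exp\big(-aa'/|I|-o(r)\big).$$
Averaging over $D'$ completes the proof. ∎

### 4.2 A finite obstruction

**Proposition 8.** *Fix $t\ge9$. For all large $M$ there are sets of integers $U,V,Z\subseteq[0,M)$ with the following properties.*

1. *Every $z\in Z$ has at least $(t^2/2-2t)\log M$ representations $u+v$ with $u\in U$ and $v\in V$.*
2. *For any $t$-colouring of $U$ and any $t$-colouring of $V$, there are $z\in Z$ and a colour such that none of these representations of $z$ has both summands of that colour.*

*Proof.* Fix $\eta\le1/2$, the reciprocal of an integer, so small that
$$\frac{(1+(t+1)\eta)^2}{1-\eta}\le1+\frac1{4t}.$$
Define $\mu$, $r$ and $b$ by
$$\log M=2(1+1/t)\mu,\qquad\eta r=t^2\mu,\qquad b=\big\lceil e^{(1+3/(4t))\mu}\big\rceil.$$
Take $L$ divisible by $1/\eta$ with $\log L\sim r^{2/3}$. Identify $G$ with $[0,L)$ and put $I=[\eta L,L)$.

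Take independent blocks $X_i,Y_j$ for $0\le i,j<b$, and let $X_i^\circ=X_i\cap[0,\eta L)$. Define
$$U=\bigcup_i(X_i^\circ+2Li),\qquad V=\bigcup_j(Y_j+2Lbj),\qquad Z=\bigcup_{i,j}(I+2Li+2Lbj).$$
These sets lie in $[0,2Lb^2)\subseteq[0,M)$. For $\sigma\in I$, the representations of $\sigma+2Li+2Lbj$ correspond to the solutions of $x+y=\sigma$ in $X_i^\circ\times Y_j$. For such $x,y,\sigma$, equality modulo $L$ is the same as equality in $\mathbb Z$.

**Property 1.** Each representation count is binomial with mean $t^2\mu$. It is below $(1-3/t)t^2\mu$ with probability at most $e^{-9\mu/2}=o(1/M)$. Since $(1-3/t)t^2\mu\ge(t^2/2-2t)\log M$, property 1 holds with probability $1-o(1)$.

**Property 2: reduction.** With probability $1-o(1)$, all $|X_i^\circ|\le(1+\eta)\eta s$ and all $|Y_j|\le(1+\eta)s$. Assume this, and suppose some pair of colourings violates property 2.

Round the colour-class sizes in each $X_i^\circ$ up to multiples of $\eta^2s$, and those in each $Y_j$ up to multiples of $\eta s$. Put $2\alpha=(2+1/\eta)^{-t}$. Some rounded vector $(a_1,\dots,a_t)$ occurs for at least $2\alpha b$ indices $i$. Some rounded vector $(a'_1,\dots,a'_t)$ occurs for at least $2\alpha b$ indices $j$. By Cauchy–Schwarz,
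$$\sum_{k=1}^t\sqrt{a_ka_k'}\le(1+(t+1)\eta)\sqrt\eta\,s.$$
So for some colour the corresponding entries $a,a'\le 2s$ satisfy
$$aa'/|I|\le(1+1/(4t))\mu.\tag{7}$$
The classes of this colour form the following configuration.

> $(\dagger)$ There are sets $D_i\subseteq X_i$ of size at most $a$, for at least $2\alpha b$ indices $i$, and sets $D'_j\subseteq Y_j$ of size at most $a'$, for at least $2\alpha b$ indices $j$, such that $I\subseteq D_i+D_j'$ for all these $i$ and $j$.

Only boundedly many pairs $(a,a')$ can arise. It remains to show that, for a fixed pair satisfying (7), the configuration $(\dagger)$ exists with probability $o(1)$.

**Property 2: containers.** We use the Kleitman–Winston method [KW]. Call a family of subsets of $G$ *small* if a block contains one of its members with probability less than $\alpha$. Let $n_{\mathcal B}(Y)$ count the members of a family $\mathcal B$ contained in $Y$. For a fresh block $Y$, put
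$$\Phi(\mathcal B)=\mathbb E\log(1+n_{\mathcal B}(Y)),\qquad\text{so that}\qquad 0\le\Phi(\mathcal B)\le s+1.$$

Start with $\mathcal A$ the family of all sets of size at most $a$, and $\mathcal B$ the family of all sets of size at most $a'$. We shrink these families until one of them is small.

Suppose neither is small. Let $D'$ be a uniformly chosen member of $\mathcal B$ inside a block conditioned to contain one. Then $\mathbb P(D'=B)\le\gamma^{|B|}/\alpha$ for all $B$. Apply Lemma 7, with $\Omega$ the event that $X$ contains a member of $\mathcal A$ and $D(X)$ such a member. By (7), some $D\in\mathcal A$ satisfies
$$\mathbb P(I\not\subseteq D+D')\ge e^{-(1+1/(4t))\mu-o(r)}.$$
Take the first such $D$ in a fixed ordering. Given a configuration $(\dagger)$, proceed as follows.

- If $D$ is not one of the $D_i$, delete $D$ from $\mathcal A$.
- If it is, *record* $D$, and delete from $\mathcal B$ every $B$ with $I\not\subseteq D+B$.

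For $n\ge1$ and $0\le k\le n$ we have $\log(1+n)-\log(1+n-k)\ge k/(2n)$. So each recording step lowers $\Phi$ by at least
$$\tfrac\alpha2\,\mathbb P(I\not\subseteq D+D')\ge e^{-(1+1/(2t))\mu}.$$
The procedure therefore ends, having recorded at most $(s+1)e^{(1+1/(2t))\mu}$ sets.

The recorded sets determine the whole run. Hence the final pair $(\mathcal A,\mathcal B)$ belongs to a list that does not depend on the sampled blocks and has length at most
$$\exp\big(O(Ls\,e^{(1+1/(2t))\mu})\big)=e^{o(b)}.$$

No $D_i$ is ever deleted from $\mathcal A$, and no $D'_j$ is ever deleted from $\mathcal B$. So $(\dagger)$ implies that some small family on the list has a member inside at least $2\alpha b$ of the $X_i$, or inside at least $2\alpha b$ of the $Y_j$. For a fixed small family, each of these events has probability at most $e^{-\alpha b/3}$. A union bound shows that $(\dagger)$ has probability $o(1)$. ∎

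### 4.3 Completing the proof of Theorem 3

Use the construction of Section 2.1. In each large stage $k$, take $U,V,Z$ from Proposition 8 with $M=N_k/q_k$. Note that $\log M\sim\log N_k$.

For the tests $q_k(z+1)$ with $z\in Z$, prescribe the empty set. For every other test, prescribe a subset of $P_k$ of size $\ell_k^2$. Also add to $A$ the elements
$$q_ku+N_{k-1}+1\quad(u\in U),\qquad q_k(v+1)-N_{k-1}-1\quad(v\in V).$$
These lie in stage $k$. No other element of $A\cap[1,N_k]$ has residue $\pm(N_{k-1}+1)$ modulo $q_k$. By the proof of Lemma 5, for $z\in Z$ the representations of $q_k(z+1)$ in $A$ correspond exactly to the representations $z=u+v$.

Together with Lemma 4, this gives $\lambda(A)\ge t^2/2-2t$. Under any partition of $A$ into $t$ parts, every large stage contains an integer that some part fails to represent. So some part is not a basis. Hence $c_t\ge t^2/2-2t$, which completes the proof of Theorem 3. ∎
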